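\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[utf8]{inputenc}

\title{Minimal hypercyclic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\TT{\mathbb T}
\def\DD{\mathbb D}
\def\CC{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Every hypercyclic operator on an $F$-space acts without nontrivial closed invariant subsets on some densely embedded $F$-space. We determine when this space can be an algebra for convolution operators, for polynomials in a composition operator and for polynomials in the backward shift.
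\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous linear operator on a complex $F$-space $X\neq\{0\}$, and let $HC(T)$ be the set of its hypercyclic vectors, those whose orbit is dense. Two classical theorems show how much structure this set can have. The first is due to Herrero \cite{He91} and Bourdon \cite{Bo93}, and to Wengenroth \cite{We03} in this generality: if $x\in HC(T)$, then $\{p(T)x;\ p\in\CC[z]\}$ is a dense \emph{invariant} subspace contained in $HC(T)\cup\{0\}$. The second is due to Read \cite{Re88}: for a suitable operator on $\ell^1$, every nonzero vector is hypercyclic, so that there is no nontrivial closed invariant subset. The first theorem applies to all hypercyclic operators, but its subspace has countable dimension and cannot be complete. In the second the space is \emph{complete}, but the operator is built for the purpose.

Suppose now that $X$ is an $F$-algebra, that is, an $F$-space with a jointly continuous associative product. A nonzero subalgebra contained in $HC(T)\cup\{0\}$ is called a hypercyclic algebra. Many classical operators have one (see \cite{Ba19,BCP21,BM09,BCP18,BP20,Sh10}), but the algebras produced there are countably generated and their construction gives no invariance under $T$. Recently, Costa and Rocha \cite{CR26} obtained an invariant hypercyclic algebra of countable dimension in every separable infinite-dimensional Fr\'echet algebra, the operator being chosen to fit the algebra.

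We ask for a product, invariance and completeness together, for a given operator. A \emph{minimal algebra} for $T$ is a dense subalgebra $Z$ of $X$, endowed with an $F$-algebra topology finer than the induced one, such that $T$ restricts to a continuous operator on $Z$ and every nonzero vector of $Z$ has an orbit which is dense \emph{for the topology of $Z$}. In particular $Z$ is a dense invariant hypercyclic algebra, and by Baire's theorem it is not countably generated. Our first result says that invariance is the only obstacle.

\begin{theorem}\label{thm:main}
Let $T$ be an operator on an $F$-algebra $X\neq\{0\}$. The following are equivalent.
\begin{enumerate}[(i)]
\item $T$ has an invariant hypercyclic algebra.
\item $T$ has a minimal algebra.
\end{enumerate}
If $X$ is locally convex, the minimal algebra can be taken locally convex.
\end{theorem}

With the zero product, this puts Read's phenomenon inside every hypercyclic operator.

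\begin{corollary}\label{cor:linear}
Let $T$ be a hypercyclic operator on an $F$-space (respectively, a Fr\'echet space) $X$. There is a $T$-invariant $F$-space (respectively, Fr\'echet space) $Z$, continuously and densely embedded in $X$, on which $T$ is continuous and has no nontrivial closed invariant subset.
\end{corollary}

Even when $X$ is a Hilbert space, $Z$ cannot always be a Banach space (Example \ref{ex:banach}). We then decide when a minimal algebra exists for each of the three families studied by Bayart in \cite{Ba19}.

\subsection{Convolution operators}

The operators on $H(\CC^d)$ commuting with the translations $\tau_a$ are the operators $\phi(D)$, with $\phi$ entire of exponential type. Godefroy and Shapiro \cite{GS91} proved that they are hypercyclic unless $\phi$ is constant. The multiples of translations, which correspond to $\phi(\lambda)=ce^{a\cdot\lambda}$, have no hypercyclic algebra \cite{ACPS07}. For $d=1$, hypercyclic algebras were found for $D$ in \cite{BM09,Sh10} and for further symbols in \cite{BCP18}. Bayart \cite{Ba19} treated all the symbols with $|\phi(0)|<1$, and raised the conjecture that the multiples of translations are the only exceptions. Classes of symbols with $|\phi(0)|\geq1$ are handled in \cite{Ba19,BCP21,BEP20}.

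\begin{theorem}\label{thm:convolution}
Let $\phi$ be an entire function of exponential type on $\CC^d$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\phi(D)$ has a locally convex minimal algebra in $H(\CC^d)$.
\item $\phi(D)$ has an invariant hypercyclic algebra.
\item $\phi(D)$ is not a multiple of a translation.
\end{enumerate}
\end{theorem}

This contains the conjectured statement, but its point lies in invariance and completeness, which as far as we know are new even for $D$. Atzmon \cite{At01} constructed Fr\'echet spaces of entire functions on which $D$ has no nontrivial closed invariant subspace. Here the space is closed under products, and invariant subsets are excluded as well. Moreover, one algebra can serve countably many operators.

\begin{theorem}\label{thm:countable}
Let $\mathcal T$ be a countable set of convolution operators on $H(\CC^d)$, not all multiples of translations. There is a locally convex $F$-algebra $Z\subset H(\CC^d)$ on which every $T\in\mathcal T$ acts continuously, and which is a minimal algebra for every $T\in\mathcal T$ that is not a multiple of a translation.
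\end{theorem}

\subsection{Composition operators}

Let $\varphi$ be a univalent self-map without fixed point of a simply connected domain $\Omega\subset\CC$, and let $C_\varphi f=f\circ\varphi$. Hypercyclic algebras for operators $P(C_\varphi)$ were asked for in \cite{BCP18}, and were obtained in \cite{Ba19} under the condition $|P(1)|<1$.

\begin{theorem}\label{thm:composition}
Let $P$ be a nonconstant polynomial. Then $P(C_\varphi)$ has a locally convex minimal algebra in $H(\Omega)$ if and only if $P$ is not of the form $cz^k$.
\end{theorem}

\subsection{Backward shift operators}

Let $B$ be the backward shift on the convolution algebra $\ell^1(\NN)$ and let $P$ be a nonconstant polynomial. By \cite{Ba19}, $P(B)$ is hypercyclic exactly when $P(\DD)$ meets the unit circle $\TT$, and it then has a hypercyclic algebra.

\begin{theorem}\label{thm:backward}
If $P(\DD)\cap\TT\neq\varnothing$, then $P(B)$ has a locally convex minimal algebra in $\ell^1(\NN)$.
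\end{theorem}

\subsection{Organization of the paper and ideas of the proofs}

Theorem \ref{thm:main} is proved in Section \ref{sec:completion}. As in Read's work, a vector is split into a head, which lies in a compact set, and a tail. As in the constructions of Goli\'nski \cite{Go12} and Menet \cite{Me18}, the absence of a norm allows us to treat one neighbourhood of zero at a time. The difference is that the operator is given and only the topology is built.

Section \ref{sec:large} deals with convolution and composition operators. Invariance forces us to control expressions such as $T(f\,Tf)\,T(f^3)$, and not only powers of $f$. Following \cite{BCP18,Ba19}, we perturb $f$ by exponentials and use that $\log|\phi|$ is not affine. In those papers the coefficients of the perturbation tend to zero with the time $N$. Here they may be exponentially large, and one more term cancels the Taylor expansion of the perturbation up to an order $K$ with $N/\log N\ll K\ll N$. This is why the size of $\phi(0)$ plays no role. The backward shift is treated in Section \ref{sec:residues}.

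We shall use the following variant of the Baire argument of \cite[Chapter 8]{BM09}.

\begin{lemma}\label{lem:criterion}
Let $T$ be an operator on a separable $F$-space $X$ and let $\mathcal R$ be a vector space of continuous maps $X\to X$, of countable dimension. Assume that, for every finite-dimensional subspace $F\subset\mathcal R$, every $\Psi_0\in F\setminus\{0\}$ and every nonempty open $V\subset X$, there is a linear map $L:F\to X$ with $L\Psi_0\in V$ and with the following property: each $f$ in a dense subset of $X$ is the limit of a sequence $(u_N)$ such that $T^N\Psi(u_N)\to L\Psi$ for all $\Psi\in F$. Then, for a residual set of $f\in X$, we have $\Psi(f)\in HC(T)$ for all $\Psi\in\mathcal R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Given $F,\Psi_0,V$, choose a compact neighbourhood $\mathcal N$ of $\Psi_0$ in $F$ with $L(\mathcal N)\subset V$. By compactness, the set
$$\{u\in X;\ \exists N,\ \forall\Psi\in\mathcal N,\ T^N\Psi(u)\in V\}$$
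is open. It is dense, because pointwise convergence of linear maps on $F$ is uniform on $\mathcal N$. For fixed $F$ and $V$, countably many sets $\mathcal N$ cover $F\setminus\{0\}$. We let $F$ run through a sequence exhausting $\mathcal R$ and $V$ through a countable base, and apply Baire's theorem.
\end{proof}

\section{Completing an invariant algebra}\label{sec:completion}

\subsection{A general result for countably many operators}

\begin{theorem}\label{thm:completion}
Let $X$ be an $F$-algebra, let $\mathcal T$ be a countable set of operators on $X$ and let $\varnothing\neq\mathcal T_0\subset\mathcal T$. Let $R\neq\{0\}$ be a subalgebra of $X$ such that
\begin{enumerate}
\item $R$ has countable dimension;
\item $T(R)\subset R$ for all $T\in\mathcal T$;
\item $R\setminus\{0\}\subset HC(T)$ for all $T\in\mathcal T_0$.
\end{enumerate}
Then there is an $F$-algebra $Z$, with $R\subset Z\subset X$, on which every $T\in\mathcal T$ acts continuously and which is a minimal algebra for every $T\in\mathcal T_0$. If $X$ is locally convex, so is $Z$.
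\end{theorem}

\begin{proof}
Let $(e_n)_{n\geq1}$ span $R$ and let $Q$ be its span over $\QQ+i\QQ$. The countable set $Q$ is dense in $R$ for every vector topology. Write $\mathcal T=\{S_n;\ n\geq1\}$, and choose a sequence $(T_n,b_n,\ell_n)_{n\geq1}$ in which each element of $\mathcal T_0\times Q\times\{1,2,\dots\}$ occurs infinitely often. Fix an $F$-norm $\|\cdot\|$ defining the topology of $X$. By a \emph{disc} we mean an absolutely convex compact subset of a finite-dimensional subspace of $R$.

\smallskip
\noindent\textbf{Step 1. An induction.} We construct increasing discs $C_n$, increasing finite sets $\mathcal F_n$ of operators on $X$ preserving $R$, and balanced sets $A_{n,k}\subset R$ for $n\geq1$, $k\geq0$. Start with $C_0=\{0\}$ and $\mathcal F_0=\{I\}$. At stage $n$, write $\ell=\ell_n$ and, for $A\subset X$,
$$\Gamma_n(A)=(A+A)\cup AA\cup C_{n-1}A\cup AC_{n-1}\cup\bigcup_{S\in\mathcal F_{n-1}}S(A).$$
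By continuity and compactness, there are balanced open neighbourhoods $W_0,\dots,W_\ell$ of $0$ in $X$ with $W_0\subset\{\|x\|<2^{-n}\}$ and $\Gamma_n(W_{k+1})\subset W_k$ for $k<\ell$. We take them convex if $X$ is locally convex.

The compact set $C_{n-1}\setminus W_\ell$ consists of hypercyclic vectors for $T_n$. Hence there is $N_n$ such that each of its points $y$ satisfies $T_n^Ny-b_n\in W_\ell$ for some $N\leq N_n$. Choose a disc $K_\ell$ containing $C_{n-1}$ and the sets $T_n^N(C_{n-1})-b_n$, $N\leq N_n$, and then discs $K_{\ell-1},\dots,K_0$ with $\Gamma_n(K_{k+1})\subset K_k$. Put
$$A_{n,k}=W_k\cap K_k\quad(k\leq\ell_n),\qquad A_{n,k}=\{0\}\quad(k>\ell_n).$$
Finally, let $C_n$ be a disc containing $e_n$ and $C_{n-1}+C_{n-1}+K_0$, and let
$$\mathcal F_n=\mathcal F_{n-1}\cup\{S_n\}\cup\{T_n^N;\ N\leq N_n\}.$$
Then $\bigcup_nC_n=R$ and $A_{1,0}+\dots+A_{n,0}\subset C_n$. Moreover,
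\begin{enumerate}[(a)]
\item $\Gamma_n(A_{n,k+1})\subset A_{n,k}$ for all $k\geq0$;
\item $A_{n,\ell_n}$ absorbs every point of $C_{n-1}$;
\item if $y\in C_{n-1}\setminus A_{n,\ell_n}$, there is $N$ with $T_n^N\in\mathcal F_n$ and $T_n^Ny-b_n\in A_{n,\ell_n}$.
\end{enumerate}

\smallskip
\noindent\textbf{Step 2. The topology.} Let $V_k=\bigcup_{p\geq1}(A_{1,k}+\dots+A_{p,k})$. These sets are balanced, they are absorbing by (b), and $V_{k+1}+V_{k+1}\subset V_k$ by (a). They form a base of neighbourhoods of $0$ for a vector topology on $R$, which is locally convex if $X$ is. When $k>\max(\ell_1,\dots,\ell_p)$, the first $p$ stages do not contribute to $V_k$, so
$$V_k\subset\{\|x\|\leq2^{-p}\}\qquad\text{and}\qquad S(V_{k+1})\subset V_k\quad(S\in\mathcal F_p).$$
The new topology is therefore finer than that of $X$, it is metrizable, and every $T\in\mathcal T$ is continuous for it. If $x=\sum x_n$ and $y=\sum y_n$ are finite sums with $x_n,y_n\in A_{n,k+3}$, then
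$$xy=\sum_n\Big(x_ny_n+x_n\sum_{j<n}y_j+\Big(\sum_{j<n}x_j\Big)y_n\Big).$$
The three terms in the $n$th summand belong to $A_{n,k+2}$, hence $V_{k+3}V_{k+3}\subset V_k$ and the product is continuous.

Let $Z$ be the completion of $R$ for this topology. It is an $F$-algebra to which the operators of $\mathcal T$ extend, and the closures $\overline{V_k}$ form a base of neighbourhoods of $0$ in $Z$. The inclusion of $R$ extends to a continuous homomorphism $\pi:Z\to X$ which commutes with the operators of $\mathcal T$.

\smallskip
\noindent\textbf{Step 3. Expansion of a vector.} We claim that every $z\in Z$ is the limit of a sequence $s_n=z_0+u_1+\dots+u_n$ of elements of $R$ such that, for each fixed $k$,
\begin{equation}\label{eq:expansion}
s_n\in C_n\quad\text{and}\quad u_n\in A_{n,k}\qquad\text{for all large }n.
\end{equation}
Write $z=\sum_{i\geq0}z_i$ with $z_0\in R$ and $z_i\in V_i$ for $i\geq1$. For $i\geq1$, write $z_i$ as a finite sum $\sum_nu_{i,n}$ with $u_{i,n}\in A_{n,i}$. Put $u_n=\sum_{i\geq1}u_{i,n}$; this sum is finite, since $u_{i,n}=0$ for $i>\ell_n$. By (a), we have $\sum_{i>k}u_{i,n}\in A_{n,k}$ for all $n$ and $k$. In particular $u_n\in A_{n,0}$, so that $s_n\in C_n$ as soon as $z_0\in C_{n-1}$. Now fix $k$. If $n$ exceeds all the indices used in the decompositions of $z_1,\dots,z_k$, then $u_n\in A_{n,k}$ and
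$$s_n-(z_0+\dots+z_k)=\sum_{j\leq n}\sum_{i>k}u_{i,j}\in V_k.$$
This gives \eqref{eq:expansion} and $s_n\to z$.

\smallskip
\noindent\textbf{Step 4. Minimality.} Let $z\in Z\setminus\{0\}$, $T\in\mathcal T_0$ and $b\in Q$. Let $\ell\geq1$ be any integer so large that $z\notin\overline{V_\ell}$. By Step 3 we can find $n$ such that
$$(T_n,b_n,\ell_n)=(T,b,\ell),\qquad s_{n-1}\in C_{n-1}\setminus V_\ell,\qquad u_j\in A_{j,\ell+1}\quad(j\geq n).$$
The key point is that $u_n=0$, because $A_{n,\ell+1}=\{0\}$. By (c), there is $N$ with $T^N\in\mathcal F_n$ and $T^Ns_{n-1}-b\in A_{n,\ell}$. By (a), $T^Nu_j\in A_{j,\ell}$ for $j>n$. Consequently, for every $p>n$,
$$T^Ns_p-b=(T^Ns_{n-1}-b)+\sum_{j=n+1}^pT^Nu_j\in V_\ell,$$
and so $T^Nz\in b+\overline{V_\ell}$. As $Q$ is dense in $Z$ and $\ell$ is arbitrarily large, the orbit of $z$ is dense in $Z$.

The kernel of $\pi$ is a proper closed $T$-invariant subspace of $Z$, hence it is zero and we may identify $Z$ with $\pi(Z)$. This subalgebra is dense in $X$, since $R$ contains a dense orbit.
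\end{proof}

\subsection{Applications and limitations}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:linear}]
The implication (ii)$\implies$(i) is clear. Conversely, take a nonzero element of an invariant hypercyclic algebra and let $R$ be the smallest invariant subalgebra containing it. It is spanned by countably many expressions, so Theorem \ref{thm:completion} applies. For the corollary, give $X$ the zero product and use the Herrero--Bourdon--Wengenroth theorem.
\end{proof}

In general, one cannot ask for a norm in Corollary \ref{cor:linear}.

\begin{example}\label{ex:banach}
There is a hypercyclic operator on a Hilbert space for which the space $Z$ of Corollary \ref{cor:linear} cannot be a Banach space.
\end{example}

\begin{proof}
Put $v_n=2^{-n}$ for $n\geq0$ and $\log_2v_{-n}=\min_{k\geq0}(|n-4^k|-k)$ for $n\geq1$. Let $X$ be the space of sequences with $\|x\|_X^2=\sum_{n\in\ZZ}|x_n|^2v_n^2<\infty$, and let $(Tx)_n=x_{n+1}$. This operator is bounded. Since $v_{j\pm4^k}\to0$ for each $j$, it satisfies the Hypercyclicity Criterion. For every $N\geq1$, one of the integers $N$ and $2N$ is at distance at least $N/5$ from all the powers of $4$. Hence $\rho_N=\max(v_{-N},v_{-2N})$ satisfies $\log_2\rho_N\geq N/5-\log_4(4N)$, and $\sum1/\rho_N<\infty$.

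Assume that $Z$ is a Banach space. It contains a closed ball $\mathcal B$ of radius $1$ on which $|y_0|\geq1$. Let $S$ be the set of $N\geq1$ such that $\|T^Ny\|_Z\leq1$ for some $y\in\mathcal B$. For such $N$ and $y$,
$$\rho_N\leq\max\big(\|T^Ny\|_X,\|T^N(T^Ny)\|_X\big)\leq C\|T^N\|_{\mathcal L(Z)},$$
with $C$ independent of $N$. Thus, for $N\in S$, the set $\{y;\ \|T^Ny\|_Z\leq\veps\}$ lies in a plank of half-width $2C\veps/\rho_N$. By Ball's theorem \cite{Ba91}, countably many planks whose half-widths have sum less than $1$ cannot cover $\mathcal B$. For small $\veps\in(0,1)$ we obtain $y\in\mathcal B$ with $\|T^Ny\|_Z>\veps$ for all $N\geq1$. This nonzero vector is not hypercyclic in $Z$.
\end{proof}

\begin{remark}
Likewise, if $d=1$ and $\phi$ is a nonconstant polynomial, the algebra $Z$ of Theorem \ref{thm:convolution} cannot be defined by submultiplicative seminorms. Otherwise, for $f\in Z\setminus\{0\}$, it would contain $\{G\circ f;\ G\in H(\CC),\ G(0)=0\}$. This algebra is closed in $H(\CC)$: if $(G_k\circ f)$ converges, then $(G_k)$ converges locally uniformly on $f(\CC)$, which omits at most one point, hence on $\CC$. But $\phi(D)$ has no closed hypercyclic algebra \cite{BCP21}.
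\end{remark}

\section{Large coefficients}\label{sec:large}

\subsection{A general result for polynomial maps commuting with translations}

Write $H=H(\CC^d)$. Let $\mathcal P_n$ be the space of maps $\Psi(f)=M(f,\dots,f)$, where $M:H^n\to H$ is continuous, symmetric and $n$-linear, and satisfies
$$M(\tau_af_1,\dots,\tau_af_n)=\tau_aM(f_1,\dots,f_n)\qquad(a\in\CC^d).$$
The space $\mathcal P=\bigoplus_{n\geq1}\mathcal P_n$ is an algebra for the pointwise product. It contains the identity map and is stable under left composition with convolution operators.

\begin{theorem}\label{thm:nonlinear}
Assume that $T=\phi(D)$ is not a multiple of a translation, and let $\mathcal R\subset\mathcal P$ be a subspace of countable dimension. Then, for a residual set of $f\in H$, the function $\Psi(f)$ is hypercyclic for $T$ for every $\Psi\in\mathcal R\setminus\{0\}$.
\end{theorem}

We need some notation. Let $E_\lambda(z)=e^{\lambda\cdot z}$. When $\lambda$ ranges over a nonempty open set, these functions span a dense subspace of $H$. For $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_n)\in(\CC^d)^n$, put $\Sigma(\boldsymbol\lambda)=\lambda_1+\dots+\lambda_n$. The \emph{symbol} of $\Psi\in\mathcal P_n$ is
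$$\psi(\boldsymbol\lambda)=M(E_{\lambda_1},\dots,E_{\lambda_n})(0).$$
It is a symmetric entire function of exponential type. Commutation with translations gives $M(E_{\lambda_1},\dots,E_{\lambda_n})=\psi(\boldsymbol\lambda)E_{\Sigma(\boldsymbol\lambda)}$, so the linear map $\Psi\mapsto\psi$ is injective. Differentiating in $\boldsymbol\lambda$, we find that $M=M_\psi$ on exponential polynomials, where
\begin{equation}\label{eq:M}
M_\theta(p_1E_{\lambda_1},\dots,p_nE_{\lambda_n})=p_1(\partial_{\lambda_1})\cdots p_n(\partial_{\lambda_n})\big[\theta(\boldsymbol\lambda)E_{\Sigma(\boldsymbol\lambda)}\big]
\end{equation}
for polynomials $p_1,\dots,p_n$. This formula involves only the germ of $\theta$ at $\boldsymbol\lambda$. If $\Delta\subset\CC^d$ is open and $\theta$ is holomorphic on $\Delta^n$, it defines an $n$-linear map on $\mathcal E(\Delta)=\bigoplus_{\lambda\in\Delta}\CC[z]E_\lambda$, which is symmetric if $\theta$ is. For $\beta$ of exponential type,
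\begin{equation}\label{eq:module}
\beta(D)M_\theta=M_{(\beta\circ\Sigma)\theta}.
\end{equation}
When $n=1$, the Leibniz rule gives
\begin{equation}\label{eq:linear}
M_\theta(pE_\mu)=E_\mu\,\theta(\mu+D)p,\qquad\theta(\mu+D)p:=\sum_{k\in\NN^d}\frac{\partial^k\theta(\mu)}{k!}\,\partial^kp.
\end{equation}
The operator $\theta(\mu+D)$ does not raise degrees and depends multiplicatively on $\theta$. Lastly, for $\kappa\in(\CC^d)^{n-1}$ and $\mu\in\CC^d$, we write $\psi(\kappa;\mu)=\psi(\kappa,\mu-\Sigma(\kappa))$. If $n=1$, this is just $\psi(\mu)$.

The proof rests on three lemmas. The first one takes care of relations such as $(f^2)'=2ff'$.

\begin{lemma}\label{lem:normal}
Let $F_n\neq\{0\}$ be a finite-dimensional space of symbols of elements of $\mathcal P_n$. There exist $r\geq1$, $\psi_1,\dots,\psi_r\in F_n$ and a nonzero entire function $\alpha$ on $\CC^d$ such that
\begin{enumerate}[(a)]
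\item $\delta(\kappa_1,\dots,\kappa_r,\mu)=\det\big[\psi_i(\kappa_j;\mu)\big]_{i,j\leq r}$ is not identically zero;
\item every $\psi\in F_n$ satisfies $(\alpha\circ\Sigma)\psi=\sum_{i=1}^r(\beta_{\psi,i}\circ\Sigma)\psi_i$, where the functions $\beta_{\psi,i}$ are entire of exponential type and depend linearly on $\psi$.
\end{enumerate}
\end{lemma}

The second lemma selects the dominant terms in all degrees simultaneously. Let $\Phi=\log|\phi|$, with $\phi$ as in Theorem \ref{thm:nonlinear}. Given positive integers $r_1,\dots,r_m$, let
$$I=\{0\}\cup\{(n,j,l);\ 1\leq n\leq m,\ 1\leq j\leq r_n,\ 1\leq l\leq n\}.$$
The $r_n$ tuples $((n,j,1),\dots,(n,j,n))\in I^n$ are called the \emph{$n$-blocks}. If $\lambda_\iota\in\CC^d$ and $t_\iota\in\RR$ are given for $\iota\in I$, then $(\iota_1,\dots,\iota_n)\in I^n$ has a \emph{frequency} $\sigma=\lambda_{\iota_1}+\dots+\lambda_{\iota_n}$ and a \emph{weight} $t_{\iota_1}+\dots+t_{\iota_n}+\Phi(\sigma)$.

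\begin{lemma}\label{lem:weights}
Let $\Delta$ be an open ball such that $\phi$ has no zero on $n\Delta$ for $1\leq n\leq m$. For each $n\leq m$, let $\delta_n$ be a nonzero entire function on $((\CC^d)^{n-1})^{r_n}\times\CC^d$. One can choose $\lambda_\iota\in\Delta$ and $t_\iota\in\RR$ so that, for $1\leq n\leq m$,
\begin{enumerate}[(a)]
\item all the $n$-blocks have the same frequency $\mu_n$ and the same weight $w_n$;
\item every element of $I^n$ which is not a permutation of an $n$-block has weight less than $w_n$;
\item $w_n>0$, $t_0>0$, and $t_0>t_\iota$ for all $\iota\neq0$;
\item $\delta_n(\kappa_{n,1},\dots,\kappa_{n,r_n},\mu_n)\neq0$, where $\kappa_{n,j}=(\lambda_{n,j,1},\dots,\lambda_{n,j,n-1})$.
\end{enumerate}
\end{lemma}

For $N\geq2$, let $K=\lfloor N/\sqrt{\log N}\rfloor$. Let $\Pi_N$ be the space of polynomials of total degree at most $K$, and let $Jg\in\Pi_N$ be the Taylor polynomial of $g\in H$ at $0$. Put $\|g\|=\sup_{k\in\NN^d}|\partial^kg(0)|$, so that $\|Jg\|\leq\|g\|$. Note that $\|pE_\nu\|<\infty$ if $p$ is a polynomial and $|\nu|<1$. If $Jg=0$, then $|g(z)|\leq\|g\|\sum_{j>K}(|z_1|+\dots+|z_d|)^j/j!$. Since $(K\log K)/N\to\infty$, it follows that
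\begin{equation}\label{eq:negligible}
Jg_N=0\ \text{ and }\ \|g_N\|\leq e^{O(N)}\quad\implies\quad g_N\to0\ \text{ in }H.
\end{equation}
On the other hand $K=o(N)$, and the third lemma says that factors from $\Pi_N$ do not affect exponential rates.

\begin{lemma}\label{lem:estimate}
Let $\theta$ be holomorphic near $\boldsymbol\lambda\in(\CC^d)^n$ and put $\sigma=\Sigma(\boldsymbol\lambda)$. Assume that $\phi(\sigma)\neq0$, that $|\sigma-\nu|<1$ and that $s\in\{-1,0,1\}$. Then, uniformly for $p_1,\dots,p_n\in\Pi_N$,
$$\big\|E_{-\nu}\,M_{(\phi\circ\Sigma)^{sN}\theta}(p_1E_{\lambda_1},\dots,p_nE_{\lambda_n})\big\|\leq e^{sN\Phi(\sigma)+o(N)}\,\|p_1\|\cdots\|p_n\|.$$
\end{lemma}

The three lemmas are proved at the end of the section.

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
We check the assumption of Lemma \ref{lem:criterion}. Enlarging $F$ inside $\mathcal P$, we may assume that $F=F_1\oplus\dots\oplus F_m$ with $\{0\}\neq F_n\subset\mathcal P_n$. We identify $F_n$ with its space of symbols. Lemma \ref{lem:normal} provides $r_n$, $\psi_{n,i}$, $\alpha_n$ and $\delta_n$. Choose an open ball $\Delta\subset B(0,1/(2m))$ such that $\phi\alpha_n$ has no zero on $n\Delta=\Sigma(\Delta^n)$, for each $n\leq m$. The functions
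$$\theta_{n,i}=\psi_{n,i}/(\alpha_n\circ\Sigma)$$
are symmetric and holomorphic on $\Delta^n$.

\smallskip
\noindent\textbf{Claim.} \emph{For all polynomials $f$ and $g_{n,i}$ ($n\leq m$, $i\leq r_n$), there are $u_N\in\mathcal E(\Delta)$ such that, in $H$,}
$$u_N\to f\qquad\text{\emph{and}}\qquad T^NM_{\theta_{n,i}}(u_N,\dots,u_N)\to g_{n,i}\quad\text{\emph{for all }}n,i.$$

Assume the claim. If the components of $\Psi\in F$ have symbols $\psi^{(1)},\dots,\psi^{(m)}$, then by Lemma \ref{lem:normal}(b) and \eqref{eq:module},
$$T^N\Psi(u_N)=\sum_{n,i}\beta_{\psi^{(n)},i}(D)\,T^NM_{\theta_{n,i}}(u_N,\dots,u_N)\longrightarrow\sum_{n,i}\beta_{\psi^{(n)},i}(D)g_{n,i}=:L\Psi.$$
The map $L$ is linear and does not depend on $f$. For $\Psi=\Psi_0\neq0$, one of the functions $\beta_{\psi^{(n)},i}$ is nonzero, and the corresponding convolution operator has dense range. We can therefore choose the $g_{n,i}$ so that $L\Psi_0\in V$, as required.

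We now prove the claim, using the data of Lemma \ref{lem:weights}. The frequency of any tuple of length at most $m$ has norm less than $1/2$, so that Lemma \ref{lem:estimate} applies whenever $|\nu|<1/2$. The unknown is a family $\mathbf p=(p_{n,j})_{n\leq m,\,j\leq r_n}$ of elements of $\Pi_N$, ranging over the compact convex set $\mathcal B_N$ defined by $\|p_{n,j}\|\leq1$ for all $n,j$. All the estimates below are uniform on $\mathcal B_N$. For $\iota=(n,j,l)$, put $p_\iota=1$ if $l<n$ and $p_\iota=p_{n,j}$ if $l=n$. Define
$$p_0=e^{-Nt_0}J\Big(E_{-\lambda_0}\Big(f-\sum_{\iota\neq0}e^{Nt_\iota}p_\iota E_{\lambda_\iota}\Big)\Big),\qquad u=\sum_{\iota\in I}e^{Nt_\iota}p_\iota E_{\lambda_\iota}.$$
By Lemma \ref{lem:weights}(c) and Lemma \ref{lem:estimate} (with $n=1$, $s=0$, $\theta=1$), we have $\|p_0\|\leq1$ for large $N$, and $\|u\|\leq e^{O(N)}$. The choice of $p_0$ gives $J(u-f)=0$. Hence $u\to f$ by \eqref{eq:negligible}, however we choose $\mathbf p\in\mathcal B_N$.

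Let $y_{n,i}=T^NM_{\theta_{n,i}}(u,\dots,u)$. By \eqref{eq:module},
$$y_{n,i}=\sum_{(\iota_1,\dots,\iota_n)\in I^n}e^{N(t_{\iota_1}+\dots+t_{\iota_n})}M_{(\phi\circ\Sigma)^N\theta_{n,i}}\big(p_{\iota_1}E_{\lambda_{\iota_1}},\dots,p_{\iota_n}E_{\lambda_{\iota_n}}\big).$$
By Lemma \ref{lem:estimate}, a term of weight $w$ has norm at most $e^{Nw+o(N)}$, and so does its product with $E_{-\mu_n}$. In particular $\|y_{n,i}\|\leq e^{O(N)}$. In view of \eqref{eq:negligible}, it suffices to find, for all large $N$, some $\mathbf p\in\mathcal B_N$ with $J(y_{n,i}-g_{n,i})=0$ for all $n,i$. Equivalently, we want
\begin{equation}\label{eq:system}
J(E_{-\mu_n}y_{n,i})=J(E_{-\mu_n}g_{n,i})\qquad(n\leq m,\ i\leq r_n).
\end{equation}

Consider the matrix $\Theta_n(\mu)=[\theta_{n,i}(\kappa_{n,j};\mu)]_{i,j\leq r_n}$. It is holomorphic near $\mu_n$, and invertible there by Lemma \ref{lem:weights}(d). Put $\mathbf p_n=(p_{n,j})_j$ and define an operator on $\Pi_N^{r_n}$ by
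$$G_n=n!\,|\phi(\mu_n)|^{-N}\,(\phi^N\Theta_n)(\mu_n+D).$$
In an $n$-block, only the last polynomial factor may differ from $1$. Thus, by symmetry, \eqref{eq:M} and \eqref{eq:linear}, the permutations of the $n$-blocks contribute exactly $e^{Nw_n}E_{\mu_n}(G_n\mathbf p_n)_i$ to $y_{n,i}$. The remaining terms are estimated by Lemma \ref{lem:weights}(b), and we get
$$e^{-Nw_n}\big(J(E_{-\mu_n}y_{n,i})\big)_i=G_n\mathbf p_n+\boldsymbol\rho_n(\mathbf p),$$
where $\boldsymbol\rho_n$ is continuous and has norm at most $e^{-\eta N}$ on $\mathcal B_N$, for some $\eta>0$ and all large $N$. Since $w_n>0$, the vector $\mathbf h_n=e^{-Nw_n}(J(E_{-\mu_n}g_{n,i}))_i$ is exponentially small too. Finally, $G_n$ has the inverse
$$G_n^{-1}=\frac{|\phi(\mu_n)|^N}{n!}\,(\phi^{-N}\Theta_n^{-1})(\mu_n+D),$$
whose norm is at most $e^{o(N)}$, by Lemma \ref{lem:estimate} applied with $s=-1$ to the entries of $\Theta_n^{-1}$. Therefore, for large $N$, the continuous map
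$$\mathbf p\longmapsto\Big(G_n^{-1}\big(\mathbf h_n-\boldsymbol\rho_n(\mathbf p)\big)\Big)_{n\leq m}$$
sends $\mathcal B_N$ into itself. By Brouwer's theorem it has a fixed point, which solves \eqref{eq:system}.
\end{proof}

\subsection{Applications to convolution operators}

\begin{proof}[Proof of Theorems \ref{thm:convolution} and \ref{thm:countable}]
Let $\mathcal T_0$ consist of the elements of $\mathcal T$ which are not multiples of translations. Let $\mathcal R$ be the smallest subalgebra of $\mathcal P$ which contains the identity map and is stable under left composition with each $T\in\mathcal T$. It has countable dimension. By Baire's theorem, some $f$ satisfies the conclusion of Theorem \ref{thm:nonlinear} for all $T\in\mathcal T_0$. Theorem \ref{thm:completion}, applied to $R=\{\Psi(f);\ \Psi\in\mathcal R\}$, gives Theorem \ref{thm:countable}, and hence the implication (iii)$\implies$(i) of Theorem \ref{thm:convolution}.

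Clearly (i) implies (ii). That (ii) implies (iii) is the argument of \cite{ACPS07}: under a multiple of a translation, the orbit of $f^2$ consists of squares, and by Hurwitz's theorem squares cannot converge to the function $z_1$.
\end{proof}

\subsection{Applications to composition operators}

\begin{proof}[Proof of Theorem \ref{thm:composition}]
If $P=cz^k$, the orbit of a square consists of squares and there is no hypercyclic algebra. Otherwise $\phi(\lambda)=P(e^\lambda)$ has a zero, so $\phi(D)=P(\tau_1)$ has a locally convex minimal algebra $Z\subset H(\CC)$.

As in \cite{Ba19}, we transfer it by means of the linear fractional model (see \cite{BS97}). There is a univalent $\sigma:\Omega\to\CC$ with $\sigma\circ\varphi=\sigma+1$. Indeed, if $\Omega=\CC$ then $\varphi$ is a translation. If not, the model gives a univalent map intertwining $\varphi$ with a translation or with a dilation of a half-plane, and the second case reduces to the first by taking a logarithm. The map $C_\sigma:H(\CC)\to H(\Omega)$ is a continuous injective homomorphism, with dense range by Runge's theorem, and $P(C_\varphi)C_\sigma=C_\sigma\phi(D)$. Thus $C_\sigma(Z)$, with the topology of $Z$, is a minimal algebra for $P(C_\varphi)$.
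\end{proof}

\subsection{Proof of Lemma \ref{lem:normal}}

Let $r$ be the largest integer for which (a) holds for some $\psi_1,\dots,\psi_r\in F_n$; then $1\leq r\leq\dim F_n$. Fix $\kappa_1,\dots,\kappa_r$ such that $\alpha(\mu)=\delta(\kappa_1,\dots,\kappa_r,\mu)$ is not identically zero. For $\psi\in F_n$ and any $\kappa$, add to the matrix $[\psi_i(\kappa_j;\mu)]$ a row corresponding to $\psi$ and a column corresponding to $\kappa$. By maximality, the new determinant is zero. Expanding it along the last column gives
$$\alpha(\mu)\psi(\kappa;\mu)=\sum_{i=1}^r\beta_{\psi,i}(\mu)\psi_i(\kappa;\mu).$$
Up to sign, the $\beta_{\psi,i}$ are minors formed from the first $r$ columns and containing the row of $\psi$. They do not depend on $\kappa$, they have exponential type and they are linear in $\psi$.\qed

\subsection{Proof of Lemma \ref{lem:weights}}

We identify $\CC^d$ with the Euclidean space $\RR^{2d}$. A zero-free entire function of exponential type is a multiple of an exponential, so $\phi$ has a zero. The set $O=\{\zeta;\ \phi(n\zeta)\neq0\text{ for }1\leq n\leq m\}$ is open, dense and connected, and it contains $\Delta$.

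\smallskip
\noindent\textbf{Fact.} \emph{There is $\zeta\in\Delta$ such that the Hessian of $\Phi$ is nonzero at each point $n\zeta$, and the vectors $a_0=0$ and $a_n=\nabla\Phi(n\zeta)$, $1\leq n\leq m$, are pairwise distinct.}
\smallskip

By real analyticity, it is enough to check that none of these conditions fails identically on $O$. If the Hessian or the gradient of $\Phi$ at $n\zeta$ vanished for all $\zeta\in O$, then $|\phi|$ would be the exponential of an affine function and would have no zero. If $\nabla\Phi(n\zeta)=\nabla\Phi(n'\zeta)$ on $O$, with $n<n'$, then $|\phi(n\zeta)|^{n'}=c|\phi(n'\zeta)|^n$ on $\CC^d$ for some $c>0$. With $q=n/n'$, the order of vanishing of $\phi$ would satisfy $\operatorname{ord}(qx)=q\operatorname{ord}(x)$ for all $x$. Starting from a zero of $\phi$ and iterating, we would reach an order strictly between $0$ and $1$. This proves the Fact.

We first separate the degrees. For $\veps>0$ and $0\leq c\leq m$, put
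$$z_c=\zeta+\veps a_c,\qquad s_c=-\veps|a_c|^2/2.$$
For $c_1,\dots,c_n\in\{0,\dots,m\}$, Taylor's formula at $n\zeta$ gives
\begin{equation}\label{eq:taylor}
\sum_{k=1}^ns_{c_k}+\Phi\Big(\sum_{k=1}^nz_{c_k}\Big)=\Phi(n\zeta)+\frac\veps2\sum_{k=1}^n\big(|a_n|^2-|a_n-a_{c_k}|^2\big)+O(\veps^2).
\end{equation}
Fix $\veps$ so small that all $z_c$ belong to $\Delta$, that the Hessian of $\Phi$ is nonzero at each $nz_n$, and that for each $n\leq m$ the left side of \eqref{eq:taylor} attains its maximum only at $c_1=\dots=c_n=n$.

We next separate the blocks of a given degree. Since $\Phi$ is harmonic, its Hessian at $nz_n$ is negative on some vector $v_n$. If $\gamma_n$ is the derivative of $\Phi$ at $nz_n$ along $v_n$, then
\begin{equation}\label{eq:concave}
\Phi(nz_n+xv_n)-\gamma_nx<\Phi(nz_n)\qquad\text{for all small real }x\neq0.
\end{equation}
Choose small real numbers $x_{n,j,l}$, $l<n$, linearly independent over $\QQ$, and put $x_{n,j,n}=-\sum_{l<n}x_{n,j,l}$. Define $\lambda_0=\zeta$, $t_0=0$ and
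$$\lambda_{n,j,l}=z_n+x_{n,j,l}v_n,\qquad t_{n,j,l}=s_n-\gamma_nx_{n,j,l}.$$
Then (a) holds, with $\mu_n=nz_n$ and $w_n=ns_n+\Phi(nz_n)$. If the $x_{n,j,l}$ are small enough, all $\lambda_\iota$ lie in $\Delta$, we have $t_\iota<t_0$ for $\iota\neq0$, and by the choice of $\veps$ every $n$-tuple containing an index not of the form $(n,j,l)$ has weight less than $w_n$.

Consider an $n$-tuple made only of indices $(n,j,l)$, with multiplicities $k_{j,l}$. Its weight is $ns_n-\gamma_nx+\Phi(nz_n+xv_n)$, where
$$x=\sum_j\sum_{l<n}(k_{j,l}-k_{j,n})x_{n,j,l}.$$
By \eqref{eq:concave}, this weight is less than $w_n$ unless $x=0$. By independence, $x=0$ means that $k_{j,l}$ does not depend on $l$. As $\sum k_{j,l}=n$, the tuple is then a permutation of an $n$-block. This proves (b).

To obtain (d), keep the $t_\iota$ fixed and move the points $\kappa_{n,j}$ and $\mu_n$ slightly, setting $\lambda_{n,j,n}=\mu_n-\Sigma(\kappa_{n,j})$. Property (a) is preserved, with $w_n=ns_n+\Phi(\mu_n)$, and so are the finitely many strict inequalities. Since the zero set of $\delta_n$ is nowhere dense, we can achieve (d). Adding the same large constant to all the $t_\iota$ then gives (c) without affecting the other properties.\qed

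\subsection{Proof of Lemma \ref{lem:estimate}}

By \eqref{eq:M}, the derivative of order $k\in\NN^d$ at $0$ of the function to be estimated is
$$p_1(\partial_{\lambda_1})\cdots p_n(\partial_{\lambda_n})\big[(\phi\circ\Sigma)^{sN}\,\theta\,(\Sigma-\nu)^k\big](\boldsymbol\lambda).$$
Given $\veps>0$, choose a closed polydisc of radius $\rho\leq1$ centred at $\boldsymbol\lambda$, near which $\theta$ is holomorphic, and on which $|\Sigma-\nu|\leq1$ and $|\Phi\circ\Sigma-\Phi(\sigma)|\leq\veps$. Write $p_i(\partial)=\sum_{|h|\leq K}\partial^hp_i(0)\,\partial^h/h!$. Cauchy's inequalities bound the above quantity by
$$(K+1)^{nd}\rho^{-nK}\,e^{sN\Phi(\sigma)+\veps N}\,\sup|\theta|\;\|p_1\|\cdots\|p_n\|,$$
uniformly in $k$. The lemma follows, since $K=o(N)$ and $\veps$ is arbitrary.\qed

\section{Small residues}\label{sec:residues}

\subsection{Proof of Theorem \ref{thm:backward}}

We view $\ell^1=\ell^1(\NN)$ as the algebra of absolutely convergent Taylor series, so that $Bg=(g-g(0))/z$, and we write $T=P(B)$. Here it is enough to prescribe the orbits of the powers of one vector independently of each other.

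\begin{lemma}\label{lem:powers}
There is $f\in\ell^1$ such that, for every $m\geq1$, the vector $(f,f^2,\dots,f^m)$ is hypercyclic for $T\oplus\dots\oplus T$.
\end{lemma}

Given such an $f$, let $R$ be the space of finite sums $\sum_{n\geq1}q_n(B)(f^n)$, where the $q_n$ are polynomials. It is $B$-invariant and has countable dimension. If $q_1,\dots,q_m$ are not all zero, the map $(x_1,\dots,x_m)\mapsto\sum q_n(B)x_n$ has dense range and intertwines $T\oplus\dots\oplus T$ with $T$. Hence $R\setminus\{0\}\subset HC(T)$.

It remains to see that $R$ is an algebra. For $h\in R$, the identity
$$(Bg)h=B(gh)-g(0)Bh$$
shows that the subspace $R_h=\{g\in\ell^1;\ gh\in R\}$ is $B$-invariant. If $h$ is a power of $f$, then $R_h$ contains all the powers $f^n$, $n\geq1$, and therefore contains $R$. It follows that, for any $h\in R$, the space $R_h$ contains these powers, and therefore contains $R$. Theorem \ref{thm:main} completes the proof.\qed

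\subsection{Proof of Lemma \ref{lem:powers}}

The open sets
$$\Lambda_-=\{\lambda\in\DD\setminus\{0\};\ |P(\lambda)|<1\},\qquad\Lambda_+=\{\lambda\in\DD\setminus\{0\};\ |P(\lambda)|>1\}$$
are nonempty. Let $k_\lambda(z)=(1-\lambda z)^{-1}$. Since $B(k_\lambda^s)=\lambda(k_\lambda+\dots+k_\lambda^s)$, we have
\begin{equation}\label{eq:jordan}
\|T^N(k_\lambda^s)\|_1=O\big(N^{s-1}|P(\lambda)|^N\big).
\end{equation}
Let $\mathcal Q$ be the span of the $k_\gamma^s$, for $\gamma\in\Lambda_-$ and $s\geq1$. By partial fractions it is an algebra of rational functions, and $T^N\to0$ pointwise on $\mathcal Q$.

Let $U,V_1,\dots,V_m$ be nonempty open subsets of $\ell^1$. The $k_\lambda$, $\lambda\in\Lambda_+$, span a dense subspace of $\ell^1$. By Vandermonde's determinant, the vectors $(n\omega^{n-1}k_\lambda)_{1\leq n\leq m}$, with $\omega\in\CC$ and $\lambda\in\Lambda_+$, span a dense subspace of $(\ell^1)^m$. So there are $b_j,\omega_j\in\CC$ and $\lambda_j\in\Lambda_+$, $1\leq j\leq q$, with
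\begin{equation}\label{eq:target}
n\sum_{j=1}^qb_j\omega_j^{n-1}k_{\lambda_j}\in V_n\qquad(1\leq n\leq m).
\end{equation}
After a small perturbation, the $\lambda_j$ are distinct.

The vectors $(g,g(1/\lambda_1),\dots,g(1/\lambda_q))$, $g\in\mathcal Q$, are dense in $\ell^1\times\CC^q$. Indeed, let $(\xi,c)\in\ell^\infty\times\CC^q$ annihilate them. Taking $g=k_\gamma$, we get
$$\sum_{i\geq0}\xi_i\gamma^i+\sum_{j=1}^q\frac{c_j\lambda_j}{\lambda_j-\gamma}=0\qquad(\gamma\in\Lambda_-).$$
The first sum is holomorphic on $\DD$, so $c=0$, and then $\xi=0$. Hence we can choose $g\in\mathcal Q\cap U$ such that \eqref{eq:target} holds with $\omega_j=g(1/\lambda_j)$. Put
$$u_N=g+\sum_{j=1}^qb_jP(\lambda_j)^{-N}k_{\lambda_j},$$
which tends to $g$, and expand $u_N^n$.

The term $g^n$ belongs to $\mathcal Q$. For the terms of first order, observe that $g^{n-1}k_{\lambda_j}-\omega_j^{n-1}k_{\lambda_j}\in\mathcal Q$. Every other term is a fixed function $g^{n-s}k_{\lambda_{j_1}}\cdots k_{\lambda_{j_s}}$, with $s\geq2$, multiplied by a coefficient which is $O(\prod_i|P(\lambda_{j_i})|^{-N})$. By partial fractions and \eqref{eq:jordan}, the image of this function under $T^N$ has norm $O(N^{s-1}\max_i|P(\lambda_{j_i})|^N)$, so the contribution of such a term tends to zero. Altogether,
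$$T^N(u_N^n)\longrightarrow n\sum_{j=1}^qb_j\omega_j^{n-1}k_{\lambda_j}\in V_n\qquad(1\leq n\leq m).$$
The open set $\{u;\ \exists N,\ \forall n\leq m,\ T^N(u^n)\in V_n\}$ is therefore dense. We conclude by Baire's theorem, letting $m$ vary and the $V_n$ run through a countable base.\qed

\begin{thebibliography}{99}

\bibitem{ACPS07} R. M. Aron, J. A. Conejero, A. Peris and J. B. Seoane-Sep\'ulveda, \emph{Powers of hypercyclic functions for some classical hypercyclic operators}, Integral Equations Operator Theory \textbf{58} (2007), 591--596.

\bibitem{At01} A. Atzmon, \emph{Nuclear Fr\'echet spaces of entire functions with transitive differentiation}, J. Anal. Math. \textbf{84} (2001), 1--49.

\bibitem{Ba91} K. Ball, \emph{The plank problem for symmetric bodies}, Invent. Math. \textbf{104} (1991), 535--543.

\bibitem{Ba19} F. Bayart, \emph{Hypercyclic algebras}, J. Funct. Anal. \textbf{276} (2019), 3441--3467; arXiv:1804.01730.

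\bibitem{BCP21} F. Bayart, F. Costa J\'unior and D. Papathanasiou, \emph{Baire theorem and hypercyclic algebras}, Adv. Math. \textbf{376} (2021); arXiv:1910.05000.

\bibitem{BM09} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

\bibitem{BCP18} J. B\`es, J. A. Conejero and D. Papathanasiou, \emph{Hypercyclic algebras for convolution and composition operators}, J. Funct. Anal. \textbf{274} (2018), 2884--2905.

\bibitem{BEP20} J. B\`es, R. Ernst and A. Prieto, \emph{Hypercyclic algebras for convolution operators of unimodular constant term}, J. Math. Anal. Appl. \textbf{483} (2020); arXiv:1905.03157.

\bibitem{BP20} J. B\`es and D. Papathanasiou, \emph{Algebrable sets of hypercyclic vectors for convolution operators}, Israel J. Math. \textbf{238} (2020), 91--119.

\bibitem{Bo93} P. S. Bourdon, \emph{Invariant manifolds of hypercyclic vectors}, Proc. Amer. Math. Soc. \textbf{118} (1993), 845--847.

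\bibitem{BS97} P. S. Bourdon and J. H. Shapiro, \emph{Cyclic phenomena for composition operators}, Mem. Amer. Math. Soc. \textbf{125} (1997), no. 596.

\bibitem{CR26} F. Costa Jr. and \'A. Rocha, \emph{Existence of hypercyclic algebras in Fr\'echet algebras}, arXiv:2609.13983.

\bibitem{GS91} G. Godefroy and J. H. Shapiro, \emph{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. \textbf{98} (1991), 229--269.

\bibitem{Go12} M. Goli\'nski, \emph{Invariant subspace problem for classical spaces of functions}, J. Funct. Anal. \textbf{262} (2012), 1251--1273.

\bibitem{He91} D. A. Herrero, \emph{Limits of hypercyclic and supercyclic operators}, J. Funct. Anal. \textbf{99} (1991), 179--190.

\bibitem{Me18} Q. Menet, \emph{Invariant subspaces for non-normable Fr\'echet spaces}, Adv. Math. \textbf{339} (2018), 495--539.

\bibitem{Re88} C. J. Read, \emph{The invariant subspace problem for a class of Banach spaces, 2: hypercyclic operators}, Israel J. Math. \textbf{63} (1988), 1--40.

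\bibitem{Sh10} S. Shkarin, \emph{On the set of hypercyclic vectors for the differentiation operator}, Israel J. Math. \textbf{180} (2010), 271--283.

\bibitem{We03} J. Wengenroth, \emph{Hypercyclic operators on non-locally convex spaces}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1759--1761.

\end{thebibliography}

\end{document}
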